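# Small DNNFs give small separators: a short proof that DNNFs are strongly exponentially larger than CNFs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bova, Capelli, Mengel and Slivovsky proved that certain monotone 2-CNFs, in which each variable occurs at most three times, need DNNFs of size exponential in the size of the formula. We give a one-page proof with a better exponent. It shows that if the CNF of a graph of maximum degree $d$ has a DNNF of size $s$, then the graph has a balanced separator with at most $d\log_2 s$ vertices. The proof consists of one walk down the unmodified circuit and one inequality for the random greedy independent set.

## 1. Introduction

### Definitions

A *DNNF* is a Boolean circuit with one output gate. Its input gates are literals or constants. Its other gates are $\wedge$- and $\vee$-gates, each with any positive number of children. Write $X_g$ for the set of variables occurring in the subcircuit below a gate $g$. The circuit must be *decomposable*: the sets $X_g$ of the children of any $\wedge$-gate are pairwise disjoint. The *size* of a circuit is its number of wires, and $\mathsf{DNNF}(F)$ is the least size of a DNNF equivalent to $F$. Variables that do not occur in $F$ can be replaced by constants, so we assume there are none.

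For a graph $G=(V,E)$ with $n\ge2$ vertices, none of them isolated, let
$$F_G=\bigwedge_{xy\in E}(x\vee y).$$
As a circuit, $F_G$ has size $3|E|$. An assignment $a\in\{0,1\}^V$ is a *model* of $F_G$ (that is, satisfies it) exactly when its zeros form an independent set.

For $S\subseteq V$, let $N(S)$ be the set of vertices outside $S$ with a neighbour in $S$. The graph is a *$(c,d)$-expander*, where $c>0$, if its degrees are at most $d$ and $|N(S)|\ge c|S|$ whenever $|S|\le n/2$. A *balanced separator* is a set $Z\subseteq V$ such that every connected component of $G-Z$ has at most $n/2$ vertices.

### The theorem

**Theorem A** (Bova, Capelli, Mengel and Slivovsky [3, Theorem 5]). *There are a constant $\gamma>0$ and an infinite class of monotone 2-CNFs, each containing every variable at most three times, such that $\mathsf{DNNF}(F)\ge 2^{\gamma\cdot\mathsf{size}(F)}$ for every $F$ in the class.*

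They derive it from the following bound, valid for every $(c,d)$-expander with $d\geq 3$ [3, Theorem 4]:
$$\log_2\mathsf{DNNF}(F_G)\ \ge\ \frac{c\,\log_2(1+2^{-d})}{6d^3}\,\mathsf{size}(F_G)-1. \tag{1}$$

### Previous proofs

*The original proof* [3] first transforms the DNNF to have fan-in two, no negations and no constants. It then develops certificates, shows that they are trees, and finds a bottleneck gate in each. A large matching across the resulting cut and an exchange of subtrees show that the gate forces many variables to be 1. Finally, an injection bounds the number of vertex covers containing those variables. The proof builds on Razgon's argument for read-once branching programs [8].

*Rectangle covers.* The same authors later showed that a small DNNF yields a small cover by balanced rectangles, which lets one import lower bounds from multi-partition communication complexity [4]. Amarilli, Capelli, Monet and Senellart [2, Section 8] proved a bound exponential in the treewidth for all monotone CNFs of bounded arity and degree. Their proof makes the circuit complete (smooth), passes to a rectangle cover, and bounds the rectangles using an auxiliary width parameter.

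*Tropical circuits.* The shortest related argument I know is Korhonen's lower bound for fan-in-two $(\max,+)$-circuits computing maximum weight independent sets [6]. By deleting gates one at a time, he writes the polynomial of the circuit as a sum of products, each of which avoids a balanced separator. The lopsided Lovász Local Lemma then provides an independent set meeting all these separators. Applying this to DNNFs would also require a translation between the two circuit models.

### What is new

We deduce Theorem A, and a stronger form of (1), from the following statement.

**Theorem 1.** *Let $G$ have $n\ge 2$ vertices, none isolated, and maximum degree at most $d$. If $F_G$ has a DNNF of size $s$, then $G$ has a balanced separator with at most $d\log_2 s$ vertices.*

Like the earlier proofs, ours is a bottleneck count in the sense of Haken [5]. Splicing two models at a common gate comes from [8, 3], and viewing the forced variables as a separator comes from [6]. The simplification lies in the two lemmas that make up the proof.

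* **Lemma 2 replaces all the circuit machinery.** It obtains separators from a single path in the DNNF as given, with arbitrary fan-in, negations and constants. It needs no normal form, smoothing, certificate, gate elimination, rectangle-cover theorem or matching.
* **Lemma 3 replaces the vertex-cover count and the Local Lemma.** It is an inequality for the random greedy independent set, proved in one displayed calculation. To my knowledge it is new. It is also best possible (Section 5).

Theorem 1 uses no outside result. Theorem A needs in addition only a supply of suitable graphs. One can quote the existence of expanders, as [3] does, or use the short count in Section 4.

## 2. Proof of Theorem 1

Fix a DNNF of size $s$ for $F_G$.

**Lemma 2.** *The models of $F_G$ can be partitioned into at most $s$ nonempty classes so that, for each class, the variables equal to 1 throughout the class form a balanced separator.*

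*Proof.* Call a gate $g$ *large* if $|X_g|>n/2$. The output is large, since $F_G$ depends on every variable. Input gates are not large.

Given a model $a$, start at the output. While the current gate is large, move to a child that is true under $a$, choosing one with the most variables and breaking ties in a fixed way. The last step of this walk follows a wire from a large gate $h$ to a child $g$ that is not large. Classify the models by this wire.

Fix one class, and with it $h$ and $g$. Split $X_h$ into *blocks* as follows.

* If $h$ is an $\wedge$-gate, the blocks are the variable sets of its children.
* If $h$ is an $\vee$-gate, the blocks are $X_g$ and the singletons of $X_h\setminus X_g$.

Every block has at most $n/2$ elements. In the first case this is because all children of $h$ were true, so $g$ has the most variables among them.

> **Claim.** If $a,b$ are in the class and $A$ is a block, then the assignment $a'$ that equals $b$ on $A$ and $a$ elsewhere is a model.

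On each block, $a'$ agrees with $a$ or with $b$. Hence $a'$ makes every child of $h$ true in the first case, and makes $g$ true in the second. In both cases $h$ is true under $a'$. Now follow the walk of $a$ back up from $h$. An $\vee$-gate on it stays true because its child on the walk does. So does an $\wedge$-gate: by decomposability its other children contain no variable of $A\subseteq X_h$, so they keep their values. Thus the output is true, which proves the claim.

Let $Z$ be the set of variables equal to 1 throughout the class. Suppose an edge $xy$ of $G-Z$ has $x$ in a block $A$ and $y\notin A$. Since $x,y\notin Z$, the class contains a model $b$ with $b(x)=0$ and a model $a$ with $a(y)=0$. Then $a'$ violates the clause $x\vee y$, contradicting the claim.

So every component of $G-Z$ lies inside one block or inside $V\setminus X_h$. Each of these sets has at most $n/2$ elements. ∎

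The *random greedy independent set* $I$ of a graph is built by repeating the following step until no vertex remains: choose a remaining vertex uniformly at random, put it into $I$, and delete it together with its neighbours.

**Lemma 3.** *Let $d\ge1$. In any graph of maximum degree at most $d$, every vertex set $Z$ satisfies*
$$\Pr[I\cap Z=\emptyset]\le 2^{-|Z|/d}.$$

*Proof.* Use induction on the number $n$ of vertices, the case $n=0$ being trivial. Let $z_v$ be the number of neighbours of $v$ in $Z$. Then $z_v\le d$ and $\sum_v z_v\le d|Z|$.

For $I$ to miss $Z$, the first chosen vertex $v$ must lie outside $Z$. The process then continues on a smaller graph containing $|Z|-z_v$ vertices of $Z$. By induction, and since $2^t\le 1+t$ for $0\le t\le1$,
$$\Pr[I\cap Z=\emptyset]\ \le\ \frac1n\sum_{v\notin Z}2^{-(|Z|-z_v)/d}\ \le\ \frac{2^{-|Z|/d}}{n}\sum_{v\notin Z}\Bigl(1+\frac{z_v}{d}\Bigr).$$
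The last sum is at most $(n-|Z|)+|Z|=n$. ∎

*Proof of Theorem 1.* Consider the random model whose set of zeros is $I$. Some class of Lemma 2 contains it with probability at least $1/s$. Let $Z$ be the balanced separator of that class. Whenever the model lies in the class, $I$ misses $Z$. Lemma 3 therefore gives $1/s\le2^{-|Z|/d}$, that is, $|Z|\le d\log_2 s$. ∎

## 3. Proof of Theorem A

We use a standard observation.

> $(*)$ If $Z$ is a balanced separator with $|Z|\le n/2$, then some union $S$ of components of $G-Z$ has $n/4\le|S|\le n/2$. Such a set satisfies $N(S)\subseteq Z$.

Indeed, if some component has at least $n/4$ vertices, take it. Otherwise add components one at a time until the total first reaches $n/4$.

**Corollary 4.** *Every $(c,d)$-expander $G$ with $n\ge2$ vertices satisfies*
$$\log_2\mathsf{DNNF}(F_G)\ \ge\ \frac{cn}{4d}\ \ge\ \frac{c}{6d^2}\,\mathsf{size}(F_G).$$

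*Proof.* Expansion of singletons shows that no vertex is isolated, and expansion of a set of size $\lfloor n/2\rfloor$ shows that $c\le2$. Let $Z$ be a balanced separator. Either $|Z|>n/2\ge cn/4$, or $(*)$ gives $|Z|\ge|N(S)|\ge cn/4$. Theorem 1 now gives the first inequality. The second follows from $\mathsf{size}(F_G)=3|E|\le 3dn/2$. ∎

This implies (1), and improves its coefficient by the factor $d/\log_2(1+2^{-d})$.

For some fixed $c>0$ there are arbitrarily large $(c,3)$-expanders [1, Section 9.2]. Their formulas $F_G$ are monotone 2-CNFs containing every variable at most three times. Corollary 4 thus proves **Theorem A** with $\gamma=c/54$. ∎

## 4. Optional: the graphs from scratch

The existence of expanders is the only outside fact used above. It can be replaced by a standard union bound in the style of Pinsker [7], which also gives an explicit constant.

**Proposition 5.** *For every $k\ge1$ there is a graph with $n=200k$ vertices, all of degree 2 or 3, that has no balanced separator of size at most $k$.*

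*Proof.* Take disjoint paths $P$ and $Q$ with $100k$ vertices each. Form $G$ by adding a uniformly random perfect matching between them.

Call a pair $(Z,S)$ a *candidate* if $|Z|\le k$, the set $S$ is a union of components of $(P\cup Q)-Z$, and $50k\le|S|\le100k$. This notion does not depend on the matching. There are at most $\sum_{i\le k}\binom{200k}{i}\le(200e)^k$ choices of $Z$, and each leaves at most $k+2$ components. So there are at most $(200e)^k\,2^{k+2}\le4400^k$ candidates.

If $G$ has a balanced separator of size at most $k$, then by $(*)$ some candidate satisfies $N(S)\subseteq Z$ in $G$. Fix a candidate, and assume by symmetry that $|S\cap P|\ge|S\cap Q|$. For $N(S)\subseteq Z$ to hold, the matching must send $S\cap P$, which has at least $25k$ vertices, into $(S\cup Z)\cap Q$, which has at most $51k<\frac23|Q|$ vertices. This has probability at most $(2/3)^{25k}<25000^{-k}$.

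By the union bound, some matching makes every candidate fail. ∎

For these graphs $\mathsf{size}(F_G)\le900k$. Theorem 1 gives
$$\mathsf{DNNF}(F_G)\ \ge\ 2^{k/3}\ \ge\ 2^{\mathsf{size}(F_G)/2700},$$
which is Theorem A from first principles.

## 5. Remarks

**Lemma 3 is optimal.** Take $t$ disjoint copies of $K_{d,d}$, and consider the $2^t$ sets $Z$ formed by choosing one side of each copy. Every independent set misses at least one of them. So under any distribution on independent sets, one of these sets is missed with probability at least $2^{-t}=2^{-|Z|/d}$. The earlier bounds, for other distributions, were $(1-2^{-d})^{|Z|/(d+1)}$ in [8] and $(1+2^{-d})^{-|Z|}$ in [3]. By a union bound, Lemma 3 also shows that any family of fewer than $2^{k/d}$ sets, each of size at least $k$, is met by a single independent set. The Local Lemma argument of [6, Lemma 13] gives this for up to $e^{k/(6d)}/6$ sets.

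**Prime implicates.** A non-tautological clause implied by $F_G$ must contain both ends of some edge as positive literals. Otherwise, setting its positive variables to 0 and all other variables to 1 would satisfy $F_G$ and falsify the clause. Hence $F_G$ is in prime implicate form, and the separation of DNNFs from prime implicate formulas in [3] follows as well.

## References

1. N. Alon and J. Spencer. *The Probabilistic Method*, 2nd edition. Wiley, 2000.
2. A. Amarilli, F. Capelli, M. Monet and P. Senellart. Connecting knowledge compilation classes and width parameters. *Theory of Computing Systems*, 2020. arXiv:1811.02944.
3. S. Bova, F. Capelli, S. Mengel and F. Slivovsky. A strongly exponential separation of DNNFs from CNF formulas. arXiv:1411.1995.
4. S. Bova, F. Capelli, S. Mengel and F. Slivovsky. Knowledge compilation meets communication complexity. *IJCAI*, 2016.
5. A. Haken. The intractability of resolution. *Theoretical Computer Science* 39, 1985.
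6. T. Korhonen. Lower bounds on dynamic programming for maximum weight independent set. *ICALP*, 2021. arXiv:2102.06901.
7. M. Pinsker. On the complexity of a concentrator. *7th International Teletraffic Congress*, 1973.
8. I. Razgon. On the read-once property of branching programs and CNFs of bounded treewidth. *Algorithmica*, 2016. arXiv:1411.0264.
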